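\documentclass[reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,bbm,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand\Pr{{\mathbb P}}
\newcommand\E{{\mathbb E}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\la{\lambda}
\newcommand\las{\lambda_*}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cS{\mathcal{S}}
\newcommand\bC{\mathbf{C}}
\newcommand\ind[1]{\mathbbm{1}_{#1}}

\begin{document}
\title{Counting connected graphs and hypergraphs\\ up to isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of labelled connected $r$-uniform hypergraphs with $n$ vertices and $m$ edges is known asymptotically, by work of Bender, Canfield and McKay for $r=2$, and of Behrisch, Coja-Oghlan and Kang and of Bollob\'as and Riordan for $r\ge3$. Here we solve the unlabelled problem. For every fixed $r\ge2$ we find the asymptotic number of isomorphism classes whenever the excess $(r-1)m-n$ tends to infinity, however slowly, and $m\le\frac12\binom nr$. To our knowledge this is new already for graphs, where the classical results of Wright need $m$ to be about $\frac12n\log n$ or more. The proof rests on a local limit theorem for the order of a random unlabelled hypergraph of given excess. Its main ingredient is that the only symmetries of the core affecting the count are reflections of cycles.
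\end{abstract}

\section{Introduction}

This paper concerns the number of connected graphs, and more generally of connected $r$-uniform hypergraphs, when isomorphic ones are counted only once. The main result has an enumerative form, given in this section, and a probabilistic form, given in the next. It is the second that we prove.

Fix $r\ge2$. A connected $r$-uniform hypergraph with $n$ vertices and $m$ edges has \emph{excess}
\[
 k=(r-1)m-n,
\]
one less than its nullity; it is a \emph{tree} if $k=-1$. Let $U_r(n,k)$ be the number of isomorphism classes of connected $r$-uniform hypergraphs with $n$ vertices and excess $k$. We always assume that $r-1$ divides $n+k$.

The labelled version of this number is well understood. Bender, Canfield and McKay~\cite{BCM} found its asymptotics for graphs. For $r\ge3$, small excess was treated by Karo\'nski and \L uczak~\cite{KL}, and $k=\Theta(n)$ by Behrisch, Coja-Oghlan and Kang~\cite{BCK}. Bollob\'as and Riordan covered $k\to\infty$ with $k=o(n)$ in~\cite{BR1} (see also Sato and Wormald~\cite{SW}), and $k/n\to\infty$ in~\cite{BR2}.

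The unlabelled problem has been understood at its two ends. P\'olya~\cite{Polya} and Otter~\cite{Otter} counted trees, and their methods extend to any fixed excess, since there are then only finitely many kernels. At the other end, Wright~\cite{W71} showed that the number of unlabelled graphs with $n$ vertices and $m\le\frac12\binom n2$ edges is asymptotic to $1/n!$ times the number of labelled ones exactly when $2m/n-\log n\to\infty$. In~\cite{W75} he studied the probability that such a graph is connected. We know of no asymptotic formula in the bulk of the range between these ends, for example for connected graphs with $n$ vertices and $2n$ edges. One cannot simply divide by $n!$ there: pendant trees supply exponentially many automorphisms, and counting up to isomorphism changes the typical structure.

To state our formula, let $A(x)$ be the generating function of unlabelled rooted $r$-uniform trees, counted by vertices. Let $h_j(x)$ be that of multisets of $j$ such trees. These series are determined by
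\begin{equation}\label{Adef}
 A(x)=x\exp\sum_{i\ge1}\frac{h_{r-1}(x^i)}i,\qquad
 \sum_{j\ge0}h_j(x)z^j=\exp\sum_{i\ge1}\frac{A(x^i)z^i}i .
\end{equation}
Let $\rho$ be the radius of convergence of $A$. For $0<x<\rho$, suppressing the dependence on $x$, put
\[
 V(y)=A\,(e^y-1-y),\qquad W(z)=\sum_{d=2}^r h_{r-d}\frac{z^d}{d!}.
\]
As we shall see in Section~\ref{sec_trees}, the equations
\begin{equation}\label{saddle}
 \psi=V'(\phi),\qquad \phi=W'(\psi)
\end{equation}
have a unique solution with $\phi,\psi>0$. Define
\begin{equation}\label{Sdef}
 S(x)=\phi\psi-V(\phi)-W(\psi),\qquad \mu(x)=-\frac{xS'(x)}{S(x)},\qquad v(x)=x\mu'(x).
\end{equation}
It will turn out that $S$ and $v$ are positive, and that $\mu$ maps $(0,\rho)$ bijectively onto $(0,\infty)$. Next, set
\begin{gather*}
 a=V''(\phi),\quad b=W''(\psi),\quad \la=ab,\qquad
 a_*=A(x),\quad b_*=h_{r-2}(x),\quad \las=a_*b_*,\\
 a_2=A(x^2),\qquad b_2=h_{r-2}(x^2),\\
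 R(s,t)=\frac{b_2s^2+a_2t^2+2a_2b_2st}{4(1-a_2b_2)}-\frac{st}2-\ind{r=2}\frac{s^2}2,
\end{gather*}
where $\ind{\,\cdot}$ denotes an indicator, and finally
\begin{equation}\label{Gdef}
 G(x)=\sqrt{\frac{1-\las}{\la-1}}\ \exp\bigl(R(a,b)-R(a_*,b_*)\bigr).
\end{equation}

\begin{theorem}\label{thenum}
Let $r\ge2$ be fixed, let $m=m(n)$, and set $k=(r-1)m-n$.

\smallskip\noindent
{\rm(i)} If $k\to\infty$ and $m=O(n\log n)$, then
\begin{equation}\label{main}
 U_r(n,k)\sim\frac{(r-1)\,G(x)}{2\pi k\sqrt{v(x)}}\left(\frac{k}{e\,S(x)}\right)^kx^{-n},
\end{equation}
where $x$ is the unique solution in $(0,\rho)$ of $\mu(x)=n/k$.

\smallskip\noindent
{\rm(ii)} If $4rn\log n\le m\le\frac12\binom nr$, then $U_r(n,k)\sim\frac1{n!}\binom{\binom nr}{m}$.
\end{theorem}

Part (ii) is easy, and for graphs it is contained in Wright's theorem. We include it so that the two parts together cover every $m\le\frac12\binom nr$ with $k\to\infty$. We do not treat bounded $k$.

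For graphs the definitions simplify. Here $A$ is P\'olya's series $x+x^2+2x^3+4x^4+\cdots$, the number $\phi=\psi$ solves $\phi/(e^\phi-1)=A(x)$, and
\begin{equation}\label{graphs}
 S=\phi\Bigl(\frac\phi2+A-1\Bigr),\qquad
 G=\sqrt{\frac{1-A}{A+\phi-1}}\,\exp\Bigl(-\frac{1-2a_2}{1-a_2}\cdot\frac{\phi(\phi+2A+2)}4\Bigr).
\end{equation}
In the Appendix we simplify \eqref{main} for $k=o(n)$, and check for graphs that (i) and (ii) agree where they overlap.

\section{Probabilistic reformulation}

Put $U_k(x)=\sum_nU_r(n,k)x^n$. Let $H_{k,x}$ be a random isomorphism class of connected $r$-uniform hypergraphs of excess $k$, a class with $n$ vertices having probability $x^n/U_k(x)$. Given its order $|H_{k,x}|$, this class is uniformly distributed.

\begin{theorem}\label{thprob}
Let $r\ge2$ be fixed, let $k\to\infty$, and let $x=x(k)\in(0,\rho)$ satisfy $\log(1/x)=O(\log k)$. Set $\sigma=\sqrt{kv(x)}$. Then
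\begin{equation}\label{partition}
 U_k(x)\sim\frac{(k-1)!\,G(x)}{2\pi S(x)^k},
\end{equation}
and whenever $n=k\mu(x)+O(\sigma)$ and $r-1$ divides $n+k$,
\begin{equation}\label{llt}
 \Pr\bigl(|H_{k,x}|=n\bigr)\sim\frac{r-1}{\sigma\sqrt{2\pi}}\exp\Bigl(-\frac{(n-k\mu(x))^2}{2\sigma^2}\Bigr).
\end{equation}
\end{theorem}

There is no restriction on how fast $x$ may approach $\rho$. The proof also locates the symmetries of a typical class. The \emph{incidence graph} of a hypergraph has a \emph{V-node} for each vertex, an \emph{E-node} for each edge, and a \emph{link} joining each edge to each of its vertices. The \emph{core} of the hypergraph is the maximal subgraph of the incidence graph with minimum degree at least $2$. Nodes of degree at least $3$ in the core are \emph{branch nodes}.

\begin{theorem}\label{thaut}
Under the assumptions of Theorem~\ref{thenum}{\rm(i)}, in all but $o(U_r(n,k))$ of the classes every automorphism fixes every branch node.
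\end{theorem}

\subsection{Related work}

We use none of the labelled enumeration theorems above, but we borrow several ideas from their proofs. Counting connected graphs through cores and kernels goes back to Wright; see Pittel and Wormald~\cite{PW}. De Panafieu~\cite{dP} wrote the generating function of cores of given excess as a coefficient of a large power, and Lemma~\ref{lblocks} is a two-variable probabilistic version of this device. The passage from all structures to connected ones is the standard argument for rapidly growing series~\cite{Bender}. The distribution of $H_{k,x}$ is a Boltzmann distribution in the sense of~\cite{DFLS}. In Section~\ref{sec_smooth} we deduce a local limit theorem from a central one by isolating a smooth summand, following~\cite{BR1}, although the summand is different.

Bollob\'as~\cite{B82} and McKay and Wormald~\cite{MW} showed that symmetries are negligible when counting graphs with suitable given degrees, all at least $3$. Verbitsky and Zhukovskii~\cite{VZ} described the typical automorphism group of the core of $G(n,p)$. Information about typical labelled graphs does not suffice for us, since Burnside's lemma weights each labelled hypergraph by its number of automorphisms. A constant correction caused by small symmetries, comparable to ours, occurs in the work of Borinsky and Vogtmann~\cite{BV} on the moduli space of graphs.

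\subsection{Organization of the proof}

We count pairs consisting of a core and an automorphism, and cut each pair into a moving part and a fixed part. After some facts about trees in Section~\ref{sec_trees}, we count moving parts in Section~\ref{sec_move} and fixed parts in Section~\ref{sec_fix}.

Passing to a subsequence, we may assume that one of the following holds:
\begin{itemize}
\item[] the \emph{sparse case}: $x$ is bounded away from $0$;
\item[] the \emph{dense case}: $x\to0$ and $\log(1/x)=O(\log k)$.
\end{itemize}
Theorem~\ref{thprob} is proved in the sparse case in Sections~\ref{sec_sparse} and~\ref{sec_smooth}, and in the dense case in Section~\ref{sec_dense}. The other theorems are deduced in Section~\ref{sec_deduce}. The letters $c$ and $C$ denote positive constants that may change from line to line. They may depend on $r$ and on the sequence $x(k)$, but on nothing else.

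\section{Trees and the basic parameters}\label{sec_trees}

Throughout we write $x=\rho e^{-\delta}$. The first lemma is classical for $r=2$.

\begin{lemma}\label{ltrees}
We have $0<\rho<1$, and $\las(x)$ increases to $1$ as $x\uparrow\rho$. Near $\delta=0$ each $h_j$ is an analytic function of $\sqrt\delta$, and $1-\las\sim c\sqrt\delta$. For positive $j\equiv1$ modulo $r-1$, the coefficient of $x^j$ in $A$ is $\Theta(\rho^{-j}j^{-3/2})$.
\end{lemma}
\begin{proof}
There are only exponentially many unlabelled trees of each order, so $\rho>0$. By \eqref{Adef}, $A\ge x\exp(A^{r-1}/(r-1)!)$, so $A(\rho)<\infty$. As $A$ has infinitely many positive integer coefficients, $\rho<1$.

Let $P_j(x,y)$ be the coefficient of $z^j$ in $\exp(yz+\sum_{i\ge2}A(x^i)z^i/i)$. Then $h_j=P_j(x,A)$ and $\partial_yP_j=P_{j-1}$. Moreover $A=\Phi(x,A)$, where
\[
 \Phi(x,y)=x\exp\Bigl(P_{r-1}(x,y)+\sum_{i\ge2}h_{r-1}(x^i)/i\Bigr)
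\]
has non-negative coefficients and is analytic for $|x|<\sqrt\rho$ and all $y$. We have $\Phi_y(x,A)=\las$. Since $\rho$ is a singularity of $A$, the implicit function theorem forces $\las(\rho)=1$. Also $\Phi_x,\Phi_{yy}>0$. The standard theorem on such equations~\cite[Theorem VII.3]{FS} shows that $A=A(\rho)-c'\sqrt\delta+\cdots$ is analytic in $\sqrt\delta$, with $c'>0$. Applied in the variable $x^{r-1}$, it also gives the coefficient estimate. The remaining claims follow from $h_j=P_j(x,A)$.
\end{proof}

The function $f(y)=W'(V'(y))=\las y+c_2y^2+\cdots$ has non-negative coefficients, with $c_2>0$ and $\las<1$. It therefore has a unique positive fixed point $\phi$, and $\la=f'(\phi)>1$. This justifies \eqref{saddle}, and shows that our parameters are analytic in $x\in(0,\rho)$.

Write $V_d=A\phi^d/d!$ and $W_d=h_{r-d}\psi^d/d!$ for $d\ge2$, with $W_d=0$ for $d>r$. By \eqref{saddle}, $\sum dV_d=\sum dW_d=\phi\psi$, so
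\begin{equation}\label{Ssum}
 S=\sum_{d\ge3}(d/2-1)(V_d+W_d)>0 .
\end{equation}
Since $(\phi,\psi)$ is a critical point of $yz-V(y)-W(z)$, we also have
\begin{equation}\label{muform}
 \mu=\bigl((x\partial_xV)(\phi)+(x\partial_xW)(\psi)\bigr)/S .
\end{equation}

\begin{lemma}\label{lpar}
{\rm(a)} For $x$ bounded away from $0$, each of $\phi$, $\psi$, $1-\las$ and $\la-1$ is $\Theta(\sqrt\delta)$, and $S=\Theta(\phi^3)$. As $\delta\to0$,
\[
 G\to1,\qquad \mu\sim\frac3{2\delta},\qquad v\sim\frac3{2\delta^2}.
\]
{\rm(b)} As $x\to0$ we have $\phi\sim\log(1/x)$, $\psi^{r-1}\sim(r-1)!\,\phi$, $a\sim xe^\phi\sim\psi$, and
\[
 \la\sim(r-1)\phi,\qquad S\sim\frac{r-1}r\phi\psi,\qquad \mu\sim\frac r{(r-1)\phi}.
\]
\end{lemma}
\begin{proof}
(a) By continuity we need only consider $\delta\to0$. The equation for $\phi$ reads $\las+c_2\phi+\cdots=1$. By Lemma~\ref{ltrees} and the implicit function theorem, $\phi$ is analytic in $\sqrt\delta$, and $c_2\phi\sim1-\las$. Hence $\la-1=\las-1+2c_2\phi+O(\phi^2)\sim1-\las$. As $a-a_*$ and $b-b_*$ tend to $0$, we get $G\to1$. By \eqref{Ssum}, $S$ is $\delta^{3/2}$ times a non-vanishing analytic function of $\sqrt\delta$. Differentiating its logarithm gives the estimates for $\mu$ and $v$.

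(b) Here $A\sim x$ and $h_j=O(x^j)$. If $\phi$ stayed bounded, \eqref{saddle} would give $\psi=O(x\phi)$ and then $\phi=O(x\phi)$, which is absurd. So $\phi\to\infty$ and $\psi\to\infty$, and $W$ and its first two derivatives at $\psi$ are asymptotic to those of $z^r/r!$. Also $a=\psi+A$ and $V(\phi)\sim\psi$. The estimates now follow from \eqref{saddle} and \eqref{muform}.
\end{proof}

\section{Cores and their automorphisms}\label{sec_move}

When $r\ge3$ it is convenient to allow repeated edges. We write $U^+(n,k)$ and $U^+_k(x)$ for the resulting counts. When $r=2$ these are just $U_2(n,k)$ and $U_k(x)$.

Accordingly, by a \emph{core} we now mean any finite bipartite graph on V-nodes and E-nodes in which all degrees are at least $2$, E-nodes have degree at most $r$, and, if $r=2$, there is no $4$-cycle. It need not be connected. Its \emph{excess} is the number of links minus the number of nodes. Isomorphisms must preserve the two classes of nodes.

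A \emph{decoration} of a V-node is an unlabelled rooted tree. A decoration of an E-node of degree $d$ is a multiset of $r-d$ such trees. The \emph{order} of a decorated core is the total number of vertices in its decorations. Stripping pendant trees from the incidence graph gives a bijection, for $k\ge0$, between the classes counted by $U^+(n,k)$ and the isomorphism classes of connected decorated cores of order $n$ and excess $k$.

The \emph{mass} of a family of weighted structures is the sum, over isomorphism classes, of the weight divided by the number of automorphisms. Equivalently, we sum over structures with labelled nodes and divide by the number of labellings. Thus masses multiply under disjoint unions of distinguished parts, and the exponential formula applies.

A \emph{pair} $(K,g)$ is a decorated core $K$ together with an automorphism $g$ preserving the decorations. Its weight is $x^n$, where $n$ is the order. The pairs with a given $K$ have total mass $x^n$, so
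\begin{equation}\label{burnside}
 U^+(n,k)x^n=\text{mass of the connected pairs of order $n$ and excess $k$}.
\end{equation}
If we sum over decorations, an orbit of $i$ V-nodes contributes a factor $A(x^i)$. An orbit of $i$ E-nodes of degree $d$ contributes $h_{r-d}(x^i)$.

\subsection{The moving part}

The \emph{moving part} $M$ of a pair is the subgraph formed by the links with at least one end moved by $g$. We retain the action of $g$ on $M$ and the decorations of the moved nodes. The fixed nodes of $M$ are called \emph{anchors}. All links at a moved node belong to $M$, and $g$ permutes the neighbours in $M$ of an anchor without fixed points. Hence $M$ is itself a core, on which $g$ fixes no link.

Suppose that a component of $M$ is a cycle containing an anchor. Then $g$ acts on it as the reflection through two opposite anchors, and we call it a \emph{mirror}. A pair is \emph{tame} if every component of $M$ is a mirror; this includes the case that $g$ is the identity. Otherwise it is \emph{wild}. A component of $M$ without anchors is a component of $K$. So a connected pair of positive excess is wild if and only if $M$ has positive excess.

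\begin{lemma}\label{lhalf}
Let $k\ge1$. The number of classes counted by $U^+(n,k)$ in which some automorphism moves a branch node is at most $2x^{-n}$ times the mass of the connected wild pairs of order $n$ and excess $k$. These classes include all those with a repeated edge.
\end{lemma}
\begin{proof}
In such a decorated core the automorphisms fixing all branch nodes form a proper subgroup, and every automorphism outside it is wild. So at least half of the automorphisms are wild. Two copies of an edge give two E-nodes of degree $r\ge3$ that can be interchanged.
\end{proof}

We weight a moving part by $x$ to the power of the total order of the decorations of its moved nodes, times a factor for each anchor. This factor is $a$ for a V-node, and $W^{(i)}(\psi)$ for an E-node of degree $i$ in $M$. The reason will appear in Section~\ref{sec_fix}. Set
\begin{align*}
 \gamma(y)&=\frac y2+\ind{r=2}\frac{y^2}4,\\
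 \Gamma(s,t)&=\frac{b_2s^2+a_2t^2+2a_2b_2st}{4(1-a_2b_2)}-\ind{r=2}\frac{s^2+a_2}4,
\end{align*}
and write $\Gamma=\Gamma(a,b)$. Note that $a_2b_2\le\las(\rho^2)<1$. Since $b=b_*=1$ when $r=2$,
\begin{equation}\label{RGamma}
 R(a,b)-R(a_*,b_*)=\Gamma-\gamma(\la)-\Gamma(a_*,b_*)+\gamma(\las).
\end{equation}

\begin{lemma}\label{lmirror}
The mass of all mirrors is $\Gamma$. This is $O(1)$ in the sparse case and $o(1)$ in the dense case. The mass $T_0$ of the connected tame pairs of excess $0$ satisfies
\[
 e^{T_0}=(1-\las)^{-1/2}\exp\bigl(\Gamma(a_*,b_*)-\gamma(\las)\bigr).
\]
\end{lemma}
\begin{proof}
A mirror consists of two anchors joined by two paths that $g$ interchanges. Each orbit of interior nodes contributes $a_2$ or $b_2$, according to its class. Before decoration, the mirror has four automorphisms commuting with $g$ if the anchors are of the same class, and two otherwise. Summing over the length, the three choices for the classes of the anchors give
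\[
 \frac{a^2b_2}{4(1-a_2b_2)},\qquad\frac{b^2a_2}{4(1-a_2b_2)},\qquad\frac{ab\,a_2b_2}{2(1-a_2b_2)}.
\]
For $r=2$ we must omit the two kinds of $4$-cycle, of mass $a^2/4$ and $a_2/4$. This gives $\Gamma$. In the dense case $\Gamma=O(x^2\phi^C)$, by Lemma~\ref{lpar}(b).

A connected core of excess $0$ is a cycle. With $g$ the identity, cycles with $2j$ nodes have mass $\las^j/(2j)$, where $j\ge2$, or $j\ge3$ if $r=2$. The sum is $-\frac12\log(1-\las)-\gamma(\las)$. With $g$ a reflection, the calculation above gives $\Gamma(a_*,b_*)$.
\end{proof}

\subsection{Wild symmetries}

Let $\Omega_q$ be the mass of the moving parts of excess $q$ in which every component has positive excess, with $\Omega_0=1$. The number of kernels of excess $q$ grows roughly like $q!$. The next lemma shows that a symmetry fixing no link reduces this to about its square root.

\begin{lemma}\label{lwild}
There is an $L$, with $L=O(1)$ in the sparse case and $L=(\log k)^{O(1)}$ in the dense case, such that $\Omega_q\le(L\sqrt q)^q$ for all $q\ge1$. Each of these moving parts has at most $5q$ anchors.
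\end{lemma}
\begin{proof}
Suppress the nodes of degree $2$ in $M$ to obtain its \emph{kernel}, a multigraph of minimum degree at least $3$. It has at most $2q$ nodes and at most $3q$ edges, each edge representing a path in $M$. The automorphism $g$ permutes its half-edges with no fixed point.

We first count the possible kernels, with the action of $g$, up to isomorphism. Form the quotient, whose nodes and half-edges are the orbits of nodes and half-edges. The pairing of half-edges passes to the quotient, where some half-edges may be paired with themselves. Suppose for now that the quotient is connected.

Consider an orbit of $i$ nodes of degree $d$, carrying $d'$ orbits of half-edges. Then $d'\le d$, and $d'\le d/2$ if $i=1$. In either case
\[
 d'/2-1\le\tfrac12\,i\,(d/2-1).
\]
The numbers $i(d/2-1)$ sum to $q$. Hence the quotient has at most $q/2+1$ edges outside a spanning tree. We may specify it by giving this tree as a plane tree with the remaining half-edges attached, marking those paired with themselves, and pairing the others. There are at most $C^q(q+2)^{q/2+1}$ ways to do so.

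The classes of the nodes and the sizes of all orbits can be listed in $C^q$ ways, since the sizes sum to at most $8q$. Identify each orbit of size $s$ with $\ZZ/s\ZZ$, so that $g$ adds $1$ and half-edge $0$ lies at node $0$. This determines the node at which every half-edge lies. The pairing of an orbit of size $s$ with its partner commutes with $g$, so it is one of $s\le2^s$ translations. In all there are at most $(C\sqrt q)^q$ possibilities. For a disconnected quotient the same bound follows, with a larger $C$, by multiplying over the components and summing over the at most $2^q$ compositions of $q$.

Now fix the kernel. It remains to choose one length for each orbit of paths, and the decorations. Let $L_0\ge1$ bound the factors attached to anchors. By Lemma~\ref{lpar} we may take $L_0=O(1)$ or $L_0=\phi^{O(1)}$ in the two cases. Each orbit of kernel nodes contributes at most $CL_0$.

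Consider a path with $\ell$ interior nodes. A power of $g$ mapping it to itself either fixes it pointwise or reverses it. As $g$ fixes no link, only the midpoint can be an anchor, and the interior nodes before the midpoint lie in distinct orbits. Moved interior nodes alternate between the classes, and their orbits contribute at most $A(\rho^2)$ and $h_{r-2}(\rho^2)$ respectively. The interior of this orbit of paths therefore contributes at most $CL_0\las(\rho^2)^{\ell/4}$, and the sum over $\ell$ is at most $CL_0$. Thus $\Omega_q\le(C\sqrt q)^q(CL_0)^{5q}$. Finally, every anchor is a kernel node or the midpoint of a path.
\end{proof}

\section{The fixed part}\label{sec_fix}

Let $\cA$ be the list of anchors of a moving part $M$, with their classes and their degrees in $M$. A \emph{completion} of $\cA$ is a bipartite graph on the anchors and some further \emph{ordinary} nodes, satisfying the following conditions. Ordinary nodes have degree at least $2$. E-nodes have degree at most $r$, counting their links in $M$. If $r=2$ there is no $4$-cycle. All nodes, including the anchors, are decorated in accordance with their total degree.

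The \emph{rank} of a completion is the number of links minus the number of ordinary nodes; it is non-negative. Pairs of excess $k$ with a moving part $M$ of excess $q$ correspond exactly to completions of rank $k-q$. The only point to check is that, for $r=2$, gluing creates no $4$-cycle. Such a cycle would contain an E-node of $M$ with two fixed neighbours. This node and its image under $g$ would already form a $4$-cycle in $M$.

Weight a completion by $x$ to the power of its order, and regard the anchors as labelled. Let $Z_j(\cA)$ be the mass of the completions of rank $j$, \emph{divided by} the product of the anchor factors. Let $Z_j(\cA;n)$ be the part of $Z_j(\cA)$ coming from completions of order $n$. Then
\begin{equation}\label{glue}
 \text{mass of pairs of excess $k$ with moving part $M$}=(\text{mass of }M)\cdot Z_{k-q}(\cA).
\end{equation}

\subsection{A sum of independent blocks}

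A \emph{type} consists of a class of node, a degree $d\ge2$, and a decoration, of order $s$ say. To a type we attach a weight $p$ and a vector $u$, given by
\begin{align*}
 p&=x^s\phi^d/d!, & u&=(d-1,-1,s) &&\text{for a V-node},\\
 p&=x^s\psi^d/d!, & u&=(-1,d-1,s) &&\text{for an E-node}.
\end{align*}
The weights sum to $\phi\psi-S$. A \emph{block} is a random finite sequence of types: at each step we stop with probability $S/(\phi\psi)$, and append a given type with probability $p/(\phi\psi)$. Thus a given type appears $p/S$ times on average.

Let $\xi$ be the sum of the vectors in a block. Write $F(y,z,x)=yz-V(y)-W(z)$. Summing over types,
\begin{equation}\label{mgf}
 \E e^{t\cdot\xi}=\Bigl(1+\sum\frac pS(1-e^{t\cdot u})\Bigr)^{-1}
 =\frac{Se^{t_1+t_2}}{F(\phi e^{t_1},\psi e^{t_2},xe^{t_3})}.
\end{equation}
In particular, taking real parts,
\begin{equation}\label{cf}
 |\E e^{\mathrm i\theta\cdot\xi}|^{-1}\ge1+\sum\frac pS\bigl(1-\cos(\theta\cdot u)\bigr).
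\end{equation}
By \eqref{saddle} and \eqref{muform}, $\E\xi=(1,1,\mu)$. The covariance matrix $\bC_3$ of $\xi$ is $\sum(p/S)uu^{\mathsf T}+(\E\xi)(\E\xi)^{\mathsf T}$. It is positive definite, as the vectors $u$ span three dimensions. Differentiating the last expression in \eqref{mgf}, the covariance matrix of $(\xi_1,\xi_2)$ is
\begin{equation}\label{C2}
 \bC_2=\frac1S\begin{pmatrix}\phi^2a&-\phi\psi\\-\phi\psi&\psi^2b\end{pmatrix},\qquad
 \det\bC_2=\Bigl(\frac{\phi\psi}S\Bigr)^2(\la-1).
\end{equation}
Now $-\log S(xe^{t_3})$ is the critical value of $-\log F(\phi e^{t_1},\psi e^{t_2},xe^{t_3})$ with respect to $(t_1,t_2)$. The second derivative of a critical value is the Schur complement of the Hessian, so
\begin{equation}\label{schur}
 v=\det\bC_3/\det\bC_2>0 .
\end{equation}
With Lemma~\ref{lpar}, this shows that $\mu$ is a bijection from $(0,\rho)$ to $(0,\infty)$. It also shows that in the sparse case
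\begin{equation}\label{sigmasize}
 \sigma=\Theta(\sqrt k/\delta)=\Theta(\sqrt k/\phi^2).
\end{equation}

Given $j\ge0$ and $\cA$, perform the following experiment. Concatenate $j+1$ independent blocks, and take an ordinary node for each of the $I$ entries, with as many half-links as its degree. Independently give each anchor a number $d\ge0$ of half-links and a permissible decoration, of order $s$, with probability proportional to $x^s\phi^d/d!$ or $x^s\psi^d/d!$ according to its class. The normalizing constant here is precisely the anchor factor.

Let $\cB$ be the event that each class has exactly $j+I$ half-links. When $\cB$ holds, match the half-links of the two classes uniformly at random. Let $\cS\subset\cB$ be the event that this creates no repeated link and, if $r=2$, no $4$-cycle.

\begin{lemma}\label{lblocks}
We have $Z_j(\cA)=j!\,\phi\psi\,S^{-j-1}\,\Pr(\cS)$. The same holds for $Z_j(\cA;n)$ if we intersect $\cS$ with the event that the total order is $n$.
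\end{lemma}
\begin{proof}
We may compute the mass by numbering the $i$ ordinary nodes from $1$ to $i$ and dividing by $i!$. Fix their types and the data of the anchors, so that $\cB$ holds. The number of completions with these data is $(j+i)!/\prod d!$ times the conditional probability of $\cS$. Since each class has total degree $j+i$, their contribution to $Z_j(\cA)$ is
\[
 \frac{(j+i)!}{i!\,(\phi\psi)^{j+i}}\Bigl(\prod p\Bigr)\,\Pr(\text{anchor data})\,\Pr(\cS\mid\text{all data}).
\]
The given sequence of types has probability $\binom{j+i}j(S/(\phi\psi))^{j+1}\prod(p/(\phi\psi))$. Comparing the two expressions and summing gives the result.
\end{proof}

To estimate the conditional probability of $\cS$ we use two theorems of McKay, for bipartite graphs~\cite{McK84} when $r\ge3$ and for graphs~\cite{McK85} when $r=2$. Suppose that each class has $J$ half-links and that the maximum degree is $\Delta=o(J^{1/4})$. Let $D_V$ and $D_E$ be the sums of $d(d-1)$ over the two classes. Then
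\begin{equation}\label{mckay}
 \Pr(\cS\mid\text{degrees})=\exp\bigl(-\gamma(D_VD_E/J^2)+O(\Delta^4/J)\bigr).
\end{equation}
A block contributes on average $\phi^2a/S$ to $D_V$, $\psi^2b/S$ to $D_E$, and $\phi\psi/S$ half-links to each class. So we expect $D_VD_E/J^2$ to be close to $\la$. For $j\ge1$ put
\[
 Z_j^*=\frac{(j-1)!}{2\pi S^j\sqrt{\la-1}}=\frac{j!\,\phi\psi\,S^{-j-1}}{2\pi j\sqrt{\det\bC_2}}.
\]

\subsection{The key estimates}

\begin{lemma}\label{lsparse}
In the sparse case, $Z_0(\cA)\le C/\phi$ and $Z_j(\cA)\le CZ_j^*$ for all $j\ge1$ and all $\cA$. For each fixed list $\cA$ we have $Z_k(\cA)\sim e^{-\gamma(\la)}Z_k^*$.
\end{lemma}
\begin{proof}
The first bound is immediate from Lemmas~\ref{lblocks} and~\ref{lpar}. Given the anchor data, $\cB$ prescribes the sum over the blocks of $(\xi_1,\xi_2)$, or equivalently of $\eta=(\xi_1+\xi_2,\xi_2)$. In these coordinates a V-node of degree $d$ has vector $(d-2,-1)$, and an E-node has vector $(d-2,d-1)$.

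Let $\chi$ be the characteristic function of $\eta$. We have $V_2/S=\Theta(1/\phi)$, $V_3/S=\Theta(1)$ and $\phi=O(1)$. So for $\theta\in[-\pi,\pi]^2$, by \eqref{cf},
\begin{align}
 |\chi(\theta)|^{-1}&\ge1+\frac{V_2}S(1-\cos\theta_2)+\frac{V_3}S\bigl(1-\cos(\theta_1-\theta_2)\bigr)\nonumber\\
 &\ge1+c(\theta_1^2+\theta_2^2/\phi).\label{cfsparse}
\end{align}
By Fourier inversion, for $j\ge1$,
\begin{equation}\label{point}
 \text{a sum of $j+1$ copies of $\eta$ has all point probabilities at most }C\sqrt\phi/j.
\end{equation}
Since $\det\bC_2=\Theta(1/\phi)$, this gives $Z_j(\cA)\le CZ_j^*$.

For the asymptotic formula, note that for $t=(t_1,t_2)$ with $|t|\le1$, in the new coordinates,
\[
 \sum\frac pS(e^{t\cdot u}-1)=t\cdot\E\eta+O(t_2^2/\phi)+O(|t|^2),\qquad \E\eta=(2,1).
\]
The two error terms come from the types of degree $2$ and of degree at least $3$ respectively. By \eqref{mgf}, the vector $(\eta_1,\sqrt\phi\,\eta_2)$ therefore has a uniformly bounded exponential moment. Its covariance matrix is thus bounded, and has determinant $\Theta(1)$.

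In the inversion integral for $k+1$ blocks, substitute $\theta=(y_1/\sqrt k,\,y_2\sqrt{\phi/k})$. For fixed $y$ the characteristic function of the centred sum differs by $o(1)$ from the Gaussian one. By \eqref{cfsparse} it is dominated by the integrable function $(1+c|y|^2/2)^{-2}$. So the Gaussian local limit theorem holds, uniformly in the target point. The anchors have degrees that are bounded in probability, so the target prescribed by $\cB$ is at a distance from the mean that is bounded in probability. Hence
\[
 \Pr(\cB)\sim\frac1{2\pi k\sqrt{\det\bC_2}}.
\]

It remains to show that $\Pr(\cS\mid\cB)=e^{-\gamma(\la)}+o(1)$. Split the blocks into two nearly equal groups. By \eqref{point} applied to one group, any event determined by the other group and the anchors has probability given $\cB$ at most $C$ times its unconditional probability.

The contributions of a block to $D_V$, to $D_E$ and to the number of half-links in either class have means $\Theta(1/\phi)$ and second moments $O(1/\phi^2)$. So in each group Chebyshev's inequality shows that these totals are asymptotic to their means, in probability. The expected number of ordinary nodes of degree above $k^{1/5}$ is $o(1)$. Consequently, given $\cB$, we have $D_VD_E/J^2-\la\to0$ and $\Delta^4/J\to0$ in probability. Now apply \eqref{mckay}, noting that $\la=O(1)$.
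\end{proof}

In the dense case we can control the order at the same time. Put $\ell=\lceil\log^3k\rceil$.

\begin{lemma}\label{ldense}
In the dense case, $Z_j(\cA)\le Cj!\,S^{-j}$ for all $j\ge0$ and all $\cA$. Uniformly over $k-\ell\le j\le k$, lists $\cA$ of at most $7\ell$ anchors, and all $n$,
\begin{align}
 Z_j(\cA)&\le(1+o(1))\,e^{-\gamma(\la)}Z_j^*,\label{dense1}\\
 Z_j(\cA;n)&\le(1+o(1))\,e^{-\gamma(\la)}Z_j^*\,\frac{r-1}{\sigma\sqrt{2\pi}}.\label{dense2}
\end{align}
For $j=k$ and $\cA=\emptyset$ there is asymptotic equality in \eqref{dense1}. For $n$ as in Theorem~\ref{thprob} there is then also asymptotic equality in \eqref{dense2}, once its right side is multiplied by $\exp(-(n-k\mu)^2/(2\sigma^2))$.
\end{lemma}
\begin{proof}
The first bound follows from Lemma~\ref{lblocks}, as $\phi\psi/S=O(1)$.

The order of a tree is $1$ modulo $r-1$. So all vectors $u$ lie in the lattice $\Lambda$ of points of $\ZZ^3$ with $u_2+u_3\equiv0$ modulo $r-1$, which has index $r-1$. With $d=\lfloor\phi\rfloor$, consider the V-nodes of degrees $d$ and $d+1$ decorated by a single vertex, and the E-node of degree $r$. Their vectors
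\[
 (d-1,-1,1),\qquad(d,-1,1),\qquad(-1,r-1,0)
\]
have determinant $\pm(r-1)$, and so form a basis of $\Lambda$. By Lemma~\ref{lpar}(b), each of these types has $p/S\ge\phi^{-C}$.

Use coordinates with respect to this basis. By \eqref{cf}, the characteristic function of $\xi$ has modulus at most $(1+\phi^{-C}|\theta|^2)^{-1}$ on $[-\pi,\pi]^3$. The covariance matrix has all eigenvalues at least $\phi^{-C}$. The third absolute moments are at most $\phi^C$, since the length of a block is geometric with bounded mean, the degrees of V-nodes are Poisson with mean $\phi$ conditioned to be at least $2$, and the orders of decorations have bounded moments.

Recall that $\phi=O(\log k)$. In the inversion integral for $j+1\sim k$ blocks, the range $|\theta|\ge k^{-2/5}$ contributes $O(\exp(-k^{1/6}))$. In the remaining range the integrand is $1+O(\phi^Ck^{-1/5})$ times its Gaussian approximation. Hence the sum of the blocks takes a value in $\Lambda$ at displacement $z$ from its mean with probability
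\begin{equation}\label{llt3}
 \frac{r-1}{(2\pi j)^{3/2}\sqrt{\det\bC_3}}\Bigl(\exp\Bigl(-\frac{z^{\mathsf T}\bC_3^{-1}z}{2j}\Bigr)+o(1)\Bigr),
\end{equation}
uniformly in $z$. The same argument, using only the first two types, gives the corresponding statement for $(\xi_1,\xi_2)$ in $\ZZ^2$.

Outside an event of probability $\exp(-k^c)$, all block lengths and all degrees, including those of the anchors, are at most $k^{1/100}$. Apply Hoeffding's inequality to the blocks truncated at this level. Outside an event of probability $\exp(-k^c)$, each of $D_V$, $D_E$ and the numbers of half-links is then within $k^{2/3}$ of $k$ times its mean per block. When this and $\cB$ hold, \eqref{mckay} equals $(1+o(1))e^{-\gamma(\la)}$. The exceptional event is negligible, since $\gamma(\la)=O(\log^2k)$ and the prefactor in \eqref{llt3} is at least $k^{-C}$.

The bounds now follow from Lemma~\ref{lblocks} and \eqref{schur}, as the anchors merely shift the target point. For $j=k$ and $\cA=\emptyset$ the target is $(k,k,n)\in\Lambda$, so $z=(0,0,n-k\mu)+O(1)$. The last diagonal entry of $\bC_3^{-1}$ is $1/v$, which gives the final assertions.
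\end{proof}

\section{The generating function in the sparse case}\label{sec_sparse}

\begin{lemma}\label{lgf}
In the sparse case, the mass $T_k$ of the connected tame pairs of excess $k$ satisfies
\[
 T_k\sim\frac{(k-1)!\,G}{2\pi S^k}.
\]
The mass of the connected wild pairs of excess $k$ is $O(T_k\phi^2/k)=o(T_k/\sigma)$.
\end{lemma}
\begin{proof}
Let $\widetilde T_j$ be the mass of all tame pairs of excess $j$, connected or not. The moving parts consisting of $i$ mirrors have mass $\Gamma^i/i!$, and give rise to only finitely many lists $\cA$. By \eqref{glue}, Lemma~\ref{lsparse} and dominated convergence,
\[
 \widetilde T_k\sim e^{\Gamma-\gamma(\la)}Z_k^*,\qquad\text{and}\qquad \widetilde T_j\le CZ_j^*\quad(j\ge1).
\]
A tame automorphism maps each component of the core to itself. So, as formal series,
\[
 \sum_{j\ge0}\widetilde T_jy^j=e^{T_0}\exp\sum_{j\ge1}T_jy^j .
\]
Put $\widehat T_j=e^{-T_0}\widetilde T_j$, the mass of the tame pairs of excess $j$ with no component of excess $0$. By Lemma~\ref{lmirror} and \eqref{RGamma},
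\[
 \widehat T_k\sim\frac{(k-1)!\,G}{2\pi S^k},\qquad T_j\le\widehat T_j\le C(j-1)!\,S^{-j}\quad(j\ge1).
\]
Here we used $1-\las=\Theta(\la-1)$; note also that $G=\Theta(1)$. Distinguishing one component of a disconnected pair, we obtain
\[
 0\le\widehat T_k-T_k\le\sum_{j=1}^{k-1}T_j\widehat T_{k-j}
 \le CS^{-k}\sum_{j=1}^{k-1}(j-1)!\,(k-j-1)!=O\bigl((k-2)!\,S^{-k}\bigr).
\]
This proves the first statement.

The moving part of a connected wild pair consists of mirrors together with a part counted by $\Omega_q$, for some $1\le q\le k$. By Lemma~\ref{lsparse} and the inequality $N!/(N-q)!\ge(N/e)^q$, for all these $q$ we have
\[
 Z_{k-q}(\cA)\le C\phi^{-1}(CS/k)^q\,(k-1)!\,S^{-k}.
\]
By \eqref{glue} and Lemma~\ref{lwild}, the wild mass is therefore at most
\[
 C\phi^{-1}T_k\sum_{q=1}^k\bigl(CS\sqrt q/k\bigr)^q=O\bigl(T_kS/(\phi k)\bigr)=O(T_k\phi^2/k).
\]
By \eqref{sigmasize} this is $o(T_k/\sigma)$.
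\end{proof}

With \eqref{burnside} and Lemma~\ref{lhalf}, this proves \eqref{partition} in the sparse case, for both $U_k(x)$ and $U_k^+(x)$.

\section{The smoothing argument}\label{sec_smooth}

\begin{proof}[Proof of \eqref{llt} in the sparse case.]
Choose a connected pair $(K,g)$ of excess $k$ with probability proportional to its mass, and let $N$ be its order. Then $\Pr(N=n)=U^+(n,k)x^n/U_k^+(x)$. By Lemmas~\ref{lhalf} and~\ref{lgf}, the pair is wild with probability $o(1/\sigma)$, and it suffices to prove \eqref{llt} for $N$.

We start with the central limit theorem. Fix a real $s$ and put $x'=xe^{s/\sigma}$. By \eqref{sigmasize}, $s/\sigma=o(\delta)$, so $x'<\rho$ for large $k$. By Lemma~\ref{lpar}(a) and continuity, $G$ and $v$ vary by a factor $1+o(1)$ between $x$ and $x'$. Applying \eqref{partition} at both points, and then Taylor's theorem in the variable $\log x$, gives
\[
 \E e^{sN/\sigma}=\frac{U_k^+(x')}{U_k^+(x)}\sim\Bigl(\frac{S(x)}{S(x')}\Bigr)^k
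 =\exp\Bigl(\frac{sk\mu}\sigma+\frac{s^2}2+o(1)\Bigr).
\]
Hence $(N-k\mu)/\sigma$ converges in distribution to a standard Gaussian.

Next we find a smooth summand of $N$, given that the pair is tame. The branch nodes cut $K$ into more than $k$ paths, each of which either lies in a mirror or is fixed pointwise. A mirror contains one or two branch nodes, and the same number of paths. Each of these branch nodes is an end of a fixed path, and distinct mirrors are disjoint. So at least a third of the paths are fixed.

Label the branch nodes, and the links at each of them, at random. The resulting structure has no non-trivial automorphism. Given the kernel and the action of $g$ on it, the paths and decorations therefore have probability proportional to $x^N$, subject to $K$ being a core.

Call a path \emph{short} if it has one link or, when $r=2$, two links. No path in a mirror is short. The condition that $K$ be a core imposes a minimum length on closed paths, and forbids two short paths with the same two ends. It imposes nothing else on the fixed paths beyond parity. Whenever two or more fixed paths join the same two distinct nodes, condition on which of them, if any, is short. Call the fixed paths that have not been declared short \emph{free}. There are at least $h=\lceil k/6\rceil$ free paths.

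Under this conditioning the free paths are independent of each other and of everything else. Each consists of an initial segment of prescribed length, followed by an arbitrary sequence of units. A unit is a decorated V-node and a decorated E-node, both of degree $2$, and units have generating function $\las(x)$. Thus $N=X+Y$, with $X$ and $Y$ conditionally independent, where $Y$ takes values in $(r-1)\ZZ$ and has characteristic function $\chi^h$, with
\[
 \chi(\theta)=\frac{1-\las(x)}{1-\las(xe^{\mathrm i\theta})}.
\]

Write $\las(x)=\sum l_jx^j$. By Lemma~\ref{ltrees}, $l_jx^j\ge cj^{-3/2}e^{-\delta j}$ for positive multiples $j$ of $r-1$. Let $0<|\theta|\le\pi/(r-1)$. Keeping only the terms with $j\le\min\{\pi/|\theta|,C/\delta\}$, where $C/\delta\ge r-1$, we get
\[
 \sum_jl_jx^j(1-\cos j\theta)\ge c\,\theta^2\min\{1/|\theta|,1/\delta\}^{3/2}.
\]
Since $1-\las=\Theta(\sqrt\delta)$, it follows that
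\[
 |\chi(\theta)|^{-1}\ge1+c\min\bigl\{|\theta/\delta|^2,|\theta/\delta|^{1/2}\bigr\}.
\]
Therefore the integral of $|\theta||\chi(\theta)|^h$ over this range is $O(\delta^2/k)=O(\sigma^{-2})$. By Fourier inversion, $|\Pr(Y=y)-\Pr(Y=y')|\le C|y-y'|/\sigma^2$ for $y,y'\in(r-1)\ZZ$. Averaging over $X$ and the conditioning, and allowing for wild pairs, we find that
\[
 |\Pr(N=n)-\Pr(N=n')|\le C|n-n'|/\sigma^2+o(1/\sigma)
\]
uniformly over $n\equiv n'\equiv-k$ modulo $r-1$.

Finally, fix $\varepsilon>0$ and average over the admissible $n'$ with $|n'-n|\le\varepsilon\sigma$. There are $(2+o(1))\varepsilon\sigma/(r-1)$ of these, and the central limit theorem gives their total probability. This proves \eqref{llt} up to an additive error $(O(\varepsilon)+o(1))/\sigma$. Since $\varepsilon$ is arbitrary, \eqref{llt} follows.
\end{proof}

\section{The dense case}\label{sec_dense}

\begin{proof}[Proof of Theorem~\ref{thprob} in the dense case.]
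Here $\las$, $\Gamma$ and $\Gamma(a_*,b_*)$ tend to $0$. So by \eqref{RGamma} the right side of \eqref{partition} is asymptotic to $e^{-\gamma(\la)}Z_k^*$. Put
\[
 Q=e^{-\gamma(\la)}Z_k^*\,\frac{r-1}{\sigma\sqrt{2\pi}}.
\]
As $\gamma(\la)=O(\log^2k)$ and $v\le\phi^C$, our choice $\ell=\lceil\log^3k\rceil$ ensures that
\begin{equation}\label{tiny}
 k\,2^{-\ell}\,k!\,S^{-k}=o(Q).
\end{equation}
We claim that, uniformly in $n$,
\begin{equation}\label{denseaim}
 U_r(n,k)x^n=Z_k(\emptyset;n)+o(Q).
\end{equation}
Note that $Z_k(\emptyset;n)$ is the mass of all pairs of order $n$ and excess $k$, connected or not, in which $g$ is the identity.

First consider connected pairs of order $n$ in which $g$ is not the identity. If the moving part has excess $q\le\ell$ and at most $\ell$ mirrors, then it has at most $7\ell$ anchors, and $Z_{k-q}^*\le(2S/k)^qZ_k^*$. By \eqref{dense2} and Lemma~\ref{lwild}, such pairs have mass at most
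\[
 (1+o(1))\,Q\Bigl(e^\Gamma\sum_{q=0}^{\ell}\Omega_q(2S/k)^q-1\Bigr)=o(Q).
\]
For the other moving parts we use $Z_{k-q}(\cA)\le C(eS/k)^qk!\,S^{-k}$. For $q\le k$ we have
\[
 \Omega_q(eS/k)^q\le(eLS/\sqrt k)^q\le k^{-q/3}.
\]
So these pairs have mass at most
\[
 Ck!\,S^{-k}\Bigl(\sum_{q>\ell}k^{-q/3}+\sum_{i>\ell}\frac{\Gamma^i}{i!}\Bigr),
\]
which is $o(Q)$ by \eqref{tiny}. In particular, by Lemma~\ref{lhalf}, hypergraphs with repeated edges contribute $o(Q)$.

Now consider disconnected pairs in which $g$ is the identity. Each has a component of some excess $j\le k/2$. The possible components have mass $O(\las)=o(1)$ for $j=0$, and at most $Z_j(\emptyset)\le Cj!\,S^{-j}$ for $j\ge1$. Applying Lemma~\ref{ldense} to the rest of the core, the disconnected pairs of order $n$ have mass at most
\[
 o(Q)+CQ\sum_{1\le j\le\ell}j!\,(2/k)^j+Ck!\,S^{-k}\sum_{\ell<j\le k/2}\binom kj^{-1}=o(Q).
\]
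With \eqref{burnside}, this proves \eqref{denseaim}.

The same argument with no condition on the order, using \eqref{dense1} in place of \eqref{dense2}, gives $U_k(x)=Z_k(\emptyset)+o(e^{-\gamma(\la)}Z_k^*)$. Both \eqref{partition} and \eqref{llt} now follow from the last part of Lemma~\ref{ldense}.
\end{proof}

\section{Proofs of Theorems~\ref{thenum} and~\ref{thaut}}\label{sec_deduce}

\begin{proof}[Proof of Theorem~\ref{thenum}{\rm(i)} and Theorem~\ref{thaut}.]
Choose $x$ with $k\mu(x)=n$. Along any subsequence with $x\to0$, Lemma~\ref{lpar}(b) gives $k/n\to\infty$ and $\log(1/x)=O(k/n)=O(\log k)$. So Theorem~\ref{thprob} applies, and
\[
 U_r(n,k)=x^{-n}U_k(x)\,\Pr(|H_{k,x}|=n)\sim x^{-n}\,\frac{(k-1)!\,G}{2\pi S^k}\cdot\frac{r-1}{\sqrt{2\pi kv}}.
\]
Stirling's formula turns this into \eqref{main}.

By Lemma~\ref{lgf} in the sparse case, and Section~\ref{sec_dense} in the dense case, the connected wild pairs of order $n$ have mass $o(U_k(x)/\sigma)=o(U_r(n,k)x^n)$. Theorem~\ref{thaut} follows by Lemma~\ref{lhalf}.
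\end{proof}

\begin{proof}[Proof of Theorem~\ref{thenum}{\rm(ii)}.]
Let $p=m/\binom nr\le1/2$, and include each $r$-subset of $\{1,\dots,n\}$ independently with probability $p$. Let $g$ be a permutation moving $j\ge2$ vertices. It moves every $r$-set containing a vertex $w$ but not $g(w)$, and hence moves at least $\frac jr\binom{n-2}{r-1}$ sets. An orbit of $i\ge2$ sets is wholly present or wholly absent with probability
\[
 p^i+(1-p)^i\le\bigl(p^2+(1-p)^2\bigr)^{i/2}\le e^{-pi/2}.
\]
So for large $n$, the permutation $g$ is an automorphism with probability at most $e^{-jm/(3n)}\le n^{-4rj/3}$.

The most likely number of edges is $m$, so conditioning on this number multiplies probabilities by at most $n^r$. A uniformly random labelled hypergraph with $m$ edges therefore has on average at most $n^r\sum_{j\ge2}n^{j-4rj/3}=o(1)$ non-trivial automorphisms. By Burnside's lemma there are $(1+o(1))\binom{\binom nr}m/n!$ isomorphism classes in all. Our $m$ is well above the connectivity threshold $(n\log n)/r$, so almost all the labelled hypergraphs are connected (see, for example,~\cite{BR2}). Since each class contains at most $n!$ of them, the result follows.
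\end{proof}

\appendix
\section{Appendix}

We look at \eqref{main} at the two ends of its range. Nothing here is used in the proofs.

\subsection{Sublinear excess}

If $k\to\infty$ and $k=o(n)$ then $x\to\rho$. By Lemma~\ref{lpar}(a), $\delta\sim3k/(2n)$, $G\to1$ and $k\sqrt v\sim\sqrt{2/3}\,n$. Hence
\[
 U_r(n,k)\sim\frac{\sqrt6}{4\pi}\,\frac{r-1}n\left(\frac k{eS(x)}\right)^kx^{-n}.
\]
This is the unlabelled counterpart of the main theorem of~\cite{BR1}. The same factor $\frac{\sqrt6}{4\pi}\frac{r-1}n$ arises there, as the central point probability in the local limit theorem for the giant component.

\subsection{Wright's formula}

Let $r=2$ and $8n\log n\le m=O(n\log n)$, and put $d=2m/n$. Then $x=O(n^{-15})$. Up to relative errors $O(n^{-10})$, equation \eqref{graphs} gives
\[
 x=\phi e^{-\phi},\qquad S=\frac{\phi(\phi-2)}2,\qquad \mu=\frac2{\phi-2},\qquad
 v=\frac{2\phi}{(\phi-1)(\phi-2)^2}.
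\]
To the same accuracy, $\phi=d$ and $S=kd/n$. Also $G\sim(d-1)^{-1/2}e^{-d/2-d^2/4}$. Substituting into \eqref{main},
\[
 U_2(n,k)\sim\frac{n^{m-n}e^{m+n}}{2\pi\sqrt{mn}\;d^{\,m}}\,e^{-d/2-d^2/4}.
\]
By Stirling's formula this is asymptotic to $\binom{\binom n2}m/n!$, in agreement with~\cite{W71}.

\end{document}
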